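\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{url}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SP}{\#\mathsf{P}}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[Counting Linear Extensions of Unit Interval Orders]{Dyck Paths and the Complexity of Counting \\ Linear Extensions of Unit Interval Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Counting the linear extensions of a finite poset is known to be $\SP$-complete. We show that it remains $\SP$-complete for unit interval orders, and therefore for interval orders. We relate the number of linear extensions, modulo a prime, to a power sum over a finite field attached to a planar graph, and we show that these sums compute arbitrary permanents. The same sums prove that it is $\SP$-complete to compute the permanent of a binary matrix whose ones lie between two Dyck paths. This settles the complexity of counting perfect matchings in bipartite permutation graphs, in convex bipartite graphs, and in interval graphs. Finally, we deduce that it is $\SP$-complete to compute the size of a lower interval in the strong Bruhat order.
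\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Finitely many intervals of the real line form a poset, called an \emph{interval order}, in which one interval is smaller than another if it lies entirely to its left. When all the intervals have length one, the poset is a \emph{unit interval order}, or \emph{semiorder}. Such a poset records which comparisons can be trusted when quantities are measured with a common error bound, and its linear extensions are the rankings consistent with the measurements.

Brightwell and Winkler \cite{BW91} proved in 1991 that computing the number $e(P)$ of linear extensions of a poset $P$ is $\SP$-complete. Dittmer and Pak \cite{DP18} extended this to posets of height two and to posets of dimension two. In the other direction, $e(P)$ can be found in polynomial time for series-parallel posets and for posets of bounded width (see \cite{CP23, FM15, rM89} for these and other classes). The complexity of the problem for interval orders and for unit interval orders has, as far as we know, remained open.

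A similar gap exists for permanents. Call a square binary matrix a \emph{staircase matrix} if the ones of its $i$-th row occupy an interval $[\lambda_i, \mu_i]$ of columns, where both $\lambda_i$ and $\mu_i$ weakly increase with $i$. Diaconis, Graham, and Holmes \cite{DGH01} met these permanents in statistical tests for truncated data. Okamoto, Uehara, and Uno \cite{OUU10} showed that counting perfect matchings is $\SP$-complete for chordal graphs and for chordal bipartite graphs, but left open the cases of interval graphs and of bipartite permutation graphs. The latter is the case of staircase matrices, for which Dyer, Jerrum, and M\"uller \cite{DJM17} obtained a rapidly mixing Markov chain. Rook placements on staircase boards are also related to the strong Bruhat order \cite{jS07}. Computing the size of a lower interval is $\SP$-complete for the \emph{weak} Bruhat order \cite{DP18}, but we know of no earlier hardness result for the strong order.

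We settle all three questions.

\begin{maintheorem*}
	The following problems are $\SP$-complete under polynomial-time Turing reductions:
	\begin{enumerate}
		\item given a unit interval order $P$, compute $e(P)$;
		\item given a staircase matrix $B$, compute its permanent $\per B$;
		\item given $w \in S_n$, compute the number of $u \in S_n$ with $u \le w$ in the strong Bruhat order.
	\end{enumerate}
\end{maintheorem*}

Our construction resembles the approach of Chavez and Gotti \cite{CG18}. Building on work of Skandera and Reed \cite{SR03}, they replace a unit interval order by a binary matrix cut out by a Dyck path, and then treat that matrix as a configuration of vectors up to a change of basis. Over the real numbers this leads them to positroids. We use this encoding to check that our posets are unit interval orders, and we take two similar steps over the field $\FF_p$, with the matrix that records which points are covered by which intervals. After a change of basis the vectors become the edges of a planar graph, and the counts in (1) and (2) become, modulo $p$, a sum that does not depend on the basis.

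To state this precisely, call a pair of integers $v = (s_v, t_v)$ with $0 \le s_v < t_v \le N$ an \emph{arc}. An \emph{arc system} of length $N$ is a set $\cA$ of arcs that can be listed so that both coordinates weakly increase. For a prime $p$, a weighting $a \colon \cA \to \{0, \dots, p-1\}$ is \emph{balanced} if $\sum_v a_v = N(p-1)$. With the convention $0^0 = 1$, we set
\begin{equation} \label{eq:definition of Z}
	Z(\cA,a) \ = \sum_{\substack{x_0, \dots, x_N \in \FF_p \\ x_0 = 0}} \ \prod_{v \in \cA} (x_{t_v} - x_{s_v})^{a_v} \ \in \ \FF_p.
\end{equation}

\begin{theorem} \label{thm:congruences}
	Let $\cA$ be an arc system of length $N$, let $p \ge N$ be an odd prime, and let $a$ be a balanced weighting. In time polynomial in $p$ one can construct a staircase matrix $B$, a unit interval order $P$ with $Np^2 - 1$ elements, a positive divisor $D$ of $e(P)$, and a nonzero $\gamma \in \FF_p$ such that, in $\FF_p$,
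	\[
		Z(\cA,a) \ = \ \per B \ = \ \gamma \cdot \frac{e(P)}{D}.
	\]
\end{theorem}

\begin{example} \label{ex:main example}
	Take $N = 2$ and $p = 3$, and give the arcs $(0,1)$, $(0,2)$, $(1,2)$ the weights $1$, $2$, $1$. Then $Z(\cA,a) = \sum x_1 x_2^2 (x_2 - x_1) = 2$. The staircase matrix is
	\[
		B = \begin{pmatrix} 1&1&0&0 \\ 1&1&1&1 \\ 1&1&1&1 \\ 0&0&1&1 \end{pmatrix},
	\]
	whose permanent is $8$. The poset $P$ consists of an antichain of size $5$ lying below an antichain of size $4$, together with $8$ isolated elements. Here $D = 5! \, 8! \, 4!$ and $\gamma = 2$, while $e(P)/D = \binom{17}{8} = 24310 \equiv 1 \pmod 3$.
\end{example}

The rest of the work is to show that the sums $Z(\cA,a)$ are hard to compute. Arc systems describe networks whose wires may not cross, and the main step is a gadget that exchanges two neighboring wires without a crossing. The general strategy of inflating a poset according to a prime $p$ and counting modulo $p$ goes back to \cite{BW91} and is also used in \cite{DP18}. Other borrowed ideas are credited where they appear.

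Section~\ref{sec:background} collects the definitions and the known results that we need. In Section~\ref{sec:arc systems}, we attach to an arc system a family of unit interval orders and a staircase matrix. In Section~\ref{sec:networks}, we express an arbitrary permanent through the sums $Z(\cA,a)$, which proves part~(2) of the main theorem. Section~\ref{sec:linear extensions} contains the proofs of Theorem~\ref{thm:congruences} and of part~(1). Part~(3) is deduced from part~(2) in Section~\ref{sec:Bruhat}.

\section{Background and Notation} \label{sec:background}

We write $[n] = \{1, \dots, n\}$. For a vector $b$ of nonnegative integers, $|b|$ is the sum of its entries, $b!$ is the product of their factorials, and $[z^b]F$ is the coefficient of the monomial $z^b$ in a power series $F$.

\begin{definition}
	A finite poset $P$ is a \emph{unit interval order} if there are real numbers $q_i$, for $i \in P$, such that $i <_P j$ exactly when $q_i + 1 < q_j$. A \emph{linear extension} of $P$ is a listing of its elements in which $i$ precedes $j$ whenever $i <_P j$.
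\end{definition}

The \emph{antiadjacency matrix} of a poset on $[n]$ has a zero in position $(i,j)$ if $i <_P j$, and a one otherwise. A square binary matrix is a \emph{Dyck matrix} if its zeros lie strictly above the diagonal and every entry weakly above and weakly to the right of a zero is again a zero. The border of the region of zeros is then a Dyck path. We use the following consequence of \cite[Proposition~5]{SR03} and \cite[Theorem~3.5]{CG18}.

\begin{theorem} \label{thm:Dyck matrices}
	A poset is a unit interval order if and only if it can be labeled so that its antiadjacency matrix is a Dyck matrix.
\end{theorem}

A \emph{placement} on an $n \times n$ binary matrix $A$ is a permutation $\pi \in S_n$ with $A_{i,\pi(i)} = 1$ for all $i$. The \emph{permanent} $\per A$ is the number of placements. A Dyck matrix with $\mu_i$ ones in its $i$-th row has permanent $\prod_i (\mu_i - i + 1)$. A staircase matrix with ones on its diagonal is the entrywise product of a Dyck matrix and the transpose of another, so part~(2) of the main theorem says that a second Dyck path makes the problem hard. Our source of hardness is the theorem of Valiant.

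\begin{theorem} \cite{lV79} \label{thm:Valiant}
	Computing the permanent of a binary matrix is $\SP$-complete.
\end{theorem}

For $u \in S_n$, put $\rho_u(\alpha,\beta) = |\{k \le \alpha \mid u(k) \le \beta\}|$. The following criterion may be taken as the definition of the strong Bruhat order.

\begin{theorem} \cite[Theorem~2.1.5]{BB05} \label{thm:Bruhat criterion}
	For $u, w \in S_n$, one has $u \le w$ if and only if $\rho_u(\alpha,\beta) \ge \rho_w(\alpha,\beta)$ for all $\alpha, \beta \in [n]$.
\end{theorem}

Each problem in the main theorem counts permutations with a property that can be tested in polynomial time, so all three belong to $\SP$. To prove hardness we work modulo primes. By the Chinese remainder theorem, the permanent of an $n \times n$ binary matrix can be recovered in polynomial time from its residues modulo $n^2$ distinct primes of polynomial size, since $n! < 2^{n^2}$. By Chebyshev's estimates, the first $n^2$ primes exceeding a bound $K$ are at most a polynomial in $n + K$. Hence it is enough to compute the residue modulo any given prime $p$ above a polynomial bound, in time polynomial in $n$ and $p$.

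We will use repeatedly the power sums
\begin{equation} \label{eq:power sums}
	\sum_{x \in \FF_p} x^k \ = \
	\begin{cases}
		-1 & \text{if $k$ is a positive multiple of $p-1$,} \\
		0 & \text{for all other $k \ge 0$.}
	\end{cases}
\end{equation}

\section{Arc Systems and Their Unit Interval Orders} \label{sec:arc systems}

In this section $\cA$ is an arc system of length $N$, listed so that both coordinates weakly increase. An arc $v$ \emph{covers} $j \in [N]$ if $s_v < j \le t_v$. We write $u \prec v$ if $t_u \le s_v$, which defines a strict partial order on $\cA$.

\begin{definition}
	For a vector $b = (b_v)_{v \in \cA}$ of nonnegative integers, $P(\cA,b)$ is the poset obtained from $(\cA, \prec)$ by replacing each arc $v$ by $b_v$ pairwise incomparable copies.
\end{definition}

\begin{lemma} \label{lem:arc systems give UIOs}
	The poset $P(\cA,b)$ is a unit interval order.
\end{lemma}

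\begin{proof}
	Label the elements in the order of the list, and let $(s_i,t_i)$ be the arc of the $i$-th one. The $(i,j)$ entry of the antiadjacency matrix is zero exactly when $t_i \le s_j$. This forces $t_i < t_j$, and so $i < j$. It also gives $t_{i'} \le s_{j'}$ for all $i' \le i$ and $j' \ge j$. Thus the matrix is a Dyck matrix, and Theorem~\ref{thm:Dyck matrices} applies.
\end{proof}

Introduce a variable $z_v$ for each arc, and define the linear forms
\[
	\sigma_j = \sum_{s_v < j \le t_v} z_v \quad (1 \le j \le N), \qquad \tau_j = \sum_{s_v < j < t_v} z_v \quad (0 \le j \le N).
\]
Then $\tau_0 = \tau_N = 0$, and for $j \in [N]$ we have
\begin{equation} \label{eq:in and out}
	\sigma_j - \tau_j = \sum_{t_v = j} z_v, \qquad \sigma_j - \tau_{j-1} = \sum_{s_v = j-1} z_v.
\end{equation}

\begin{prop} \label{prop:generating function}
	For every $b$, the quotient $e(P(\cA,b))/b!$ is an integer, and
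	\[
		\sum_b \frac{e(P(\cA,b))}{b!} \, z^b \ = \ \prod_{j=1}^N \frac{1 - \tau_j}{1 - \sigma_j}.
	\]
\end{prop}

\begin{proof}
	Call a word in the alphabet $\cA$ \emph{admissible} if no letter $v$ occurs before a letter $u$ with $u \prec v$. The copies of an arc are interchangeable, so $e(P(\cA,b))/b!$ is the number of admissible words in which each $v$ occurs $b_v$ times.

	Factor an admissible word as $W_1 \cdots W_N$, where $W_1 \cdots W_j$ is the shortest prefix that contains all occurrences of letters $u$ with $t_u \le j$. Every letter $v$ of $W_j$ has $t_v \ge j$. If $W_j$ is nonempty, then its last letter $u$ has $t_u = j$, and admissibility gives $s_v < j$ for every letter $v$ of $W_j$. Thus,
	\begin{itemize}
		\item[($*$)] all letters of $W_j$ cover $j$, and $W_j$ is empty or ends in a letter $u$ with $t_u = j$.
	\end{itemize}

	Conversely, let $W_1, \dots, W_N$ satisfy $(*)$. If a letter $v$ of $W_i$ occurs before a letter $u$ of $W_j$ in the concatenation, then $s_v < i \le j \le t_u$. So the concatenation is admissible. Its prefix $W_1 \cdots W_j$ contains all the letters $u$ with $t_u \le j$, and it is empty or ends in such a letter. Hence the factorization above recovers $W_1, \dots, W_N$.

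	By \eqref{eq:in and out}, the words $W_j$ satisfying $(*)$ have generating function
	\[
		1 + \frac{\sigma_j - \tau_j}{1 - \sigma_j} = \frac{1 - \tau_j}{1 - \sigma_j},
	\]
	and the proposition follows.
\end{proof}

Now let $p$ be an odd prime, and let $a$ be a balanced weighting. Consider the binary matrix with rows indexed by $\cA$ and columns indexed by $[N]$ that has a one in position $(v,j)$ when $v$ covers $j$. Let $B(\cA,a)$ be obtained from it by repeating row $v$ exactly $a_v$ times and each column exactly $p-1$ times. This is a staircase matrix of size $N(p-1)$.

The next proof is the argument of Chevalley and Warning. The resulting invariance under a change of basis is closely related to a theorem of Glynn \cite{dG98}, and permanents of repeated incidence matrices were studied as graph invariants by Crump, DeVos, and Yeats \cite{CDY16}.

\begin{prop} \label{prop:permanent equals Z}
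	In $\FF_p$ we have
	\[
		Z(\cA,a) \ = \ \per B(\cA,a) \ = \ a! \cdot [z^a] \prod_{j=1}^N \sigma_j^{p-1}.
	\]
\end{prop}

\begin{proof}
	Put $\Phi(y) = \prod_v (y_{s_v + 1} + \dots + y_{t_v})^{a_v}$. A placement can be chosen by first deciding, for each column, which arc its row comes from, and then distributing the copies of each arc. It can also be chosen in the same way with rows and columns exchanged. Hence
	\[
		a! \cdot [z^a] \prod_{j=1}^N \sigma_j^{p-1} \ = \ \per B(\cA,a) \ = \ \big( (p-1)! \big)^N \cdot [y_1^{p-1} \cdots y_N^{p-1}] \, \Phi.
	\]
	The polynomial $\Phi$ is homogeneous of degree $N(p-1)$. By \eqref{eq:power sums}, the only monomial of this degree with a nonzero sum over $\FF_p^N$ is $y_1^{p-1} \cdots y_N^{p-1}$, and its sum is $(-1)^N$. As $(p-1)! = -1$ in $\FF_p$, we obtain $\per B(\cA,a) = \sum_{y \in \FF_p^N} \Phi(y)$. The invertible substitution $x_j = y_1 + \dots + y_j$ turns this sum into $Z(\cA,a)$.
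\end{proof}

\section{Reading a Permanent from an Arc System} \label{sec:networks}

In this section $p \ge 5$ is a prime. We build arc systems one level at a time.

\begin{definition}
	A \emph{network} consists of disjoint, nonempty, linearly ordered finite sets $L_0, \dots, L_h$, called \emph{levels}, together with a set of edges, each of which goes from some level $L_k$ to the next level $L_{k+1}$ and has a weight in $\{0, \dots, p-1\}$. We require that $|L_h| = 1$ and that edges do not cross: if $i \to i'$ and $j \to j'$ are edges with $i < j$ in $L_k$, then $i' \le j'$ in $L_{k+1}$.
\end{definition}

Number the vertices $0, \dots, N$, level by level and from left to right within each level. An edge with a smaller tail never has a larger head, so the edges form a weighted arc system $(\cA,a)$ of length $N$. (This observation underlies the queue layouts of Heath and Rosenberg \cite{HR92}.) The \emph{states} of the network are the functions $F_k \colon \FF_p^{L_k} \to \FF_p$ defined by $F_0 = 1$ and
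\begin{equation} \label{eq:states}
	F_{k+1}(x') \ = \ (-1)^{|L_k|} \sum_{x \in \FF_p^{L_k}} F_k(x) \prod_{v \, : \, s_v \in L_k} (x'_{t_v} - x_{s_v})^{a_v}.
\end{equation}
The summand in \eqref{eq:definition of Z} is invariant under translation, so the condition $x_0 = 0$ may be replaced by $x_N = 0$. Therefore
\begin{equation} \label{eq:final state}
	Z(\cA,a) = (-1)^N F_h(0).
\end{equation}

We evaluate \eqref{eq:states} by summing over one vertex of $L_k$ at a time, giving each vertex one factor $-1$. The edges leaving the other vertices do not involve the variable being summed. The next lemma lists the sums that we need.

\begin{lemma} \label{lem:one vertex}
	Let $f \in \FF_p[x]$ have degree at most $p-2$, and let $\xi, \eta \in \FF_p$. For $0 \le c \le p-1$ and $0 \le k \le p-2$, the following identities hold, with all sums over $x \in \FF_p$:
	\begin{align}
		-\sum_x (x - \eta)^k \, (\xi - x)^{p-1-c} (\eta - x)^c &= \binom{c+k}{k} (\xi - \eta)^k, \label{eq:split} \\
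		-\sum_x f(x) \, (\xi - x)^{p-1} &= f(\xi), \label{eq:copy} \\
		-\sum_x f(x) \, (-x)^{p-1-k} &= (-1)^k \, [x^k] f. \label{eq:extract}
	\end{align}
\end{lemma}

\begin{proof}
	After the substitution $y = x - \eta$, the summand in \eqref{eq:split} becomes
	\[
		(-1)^c \, y^{c+k} (\xi - \eta - y)^{p-1-c}.
	\]
	Its degree in $y$ is less than $2(p-1)$. By \eqref{eq:power sums}, the left side of \eqref{eq:split} is the coefficient of $y^{p-1}$, which is $(-1)^k \binom{p-1-c}{k} (\xi - \eta)^k$. Since $k < p$, we have $(-1)^k \binom{p-1-c}{k} = \binom{c+k}{k}$ in $\FF_p$. This proves \eqref{eq:split}. Taking $c = 0$ and $\eta = 0$ gives \eqref{eq:copy}. For \eqref{eq:extract}, note that when $0 \le i \le p-2$, the exponent $i + p-1-k$ is a positive multiple of $p-1$ only for $i = k$.
\end{proof}

We say that a vertex is \emph{copied} to a vertex of the next level if its only outgoing edge goes to that vertex and has weight $p-1$. By \eqref{eq:copy}, copying just renames a variable, provided that the state has degree at most $p-2$ in it.

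Suppose now that $L_k$ and $L_{k+1}$ have the same size, and fix two neighboring positions. On both levels, write $x$ for the variable in the left position and $y$ for the variable in the right position, and put $\delta = x - y$. The \emph{layer} $X_c$ joins the left vertex of $L_k$ to the left vertex of $L_{k+1}$ with weight $p-1-c$, and to the right vertex of $L_{k+1}$ with weight $c$. Every other vertex of $L_k$ is copied to the vertex of $L_{k+1}$ in the same position. These edges do not cross. The layer $Y_c$ is defined in the same way, with left and right exchanged. Summing first over the copied vertices and then applying \eqref{eq:split}, we find that, for $i + j \le 2$,
\begin{equation} \label{eq:layers}
	X_c(y^i \delta^j) = \binom{c+j}{j} y^i \delta^j \qquad \text{and} \qquad Y_c(x^i \delta^j) = \binom{c+j}{j} x^i \delta^j.
\end{equation}
A factor that depends only on the other variables, and has degree at most one in each, passes through these layers unchanged.

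Three layers suffice to simulate a crossing. The form of this gadget was suggested by Derkachov's factorization of the $R$-matrix of $\mathfrak{sl}_2$ \cite{sD05}.

\begin{prop} \label{prop:swap}
	If a state has degree at most one in each variable, then the layers $X_{(p-1)/2}$, $Y_1$, $X_{p-2}$, applied in this order, interchange its variables $x$ and $y$.
\end{prop}

\begin{proof}
	For $j = 0, 1$, the multipliers of $X_{(p-1)/2}$ in \eqref{eq:layers} are $1, \frac12$. For $j = 0,1,2$, those of $Y_1$ are $1, 2, 3$, and those of $X_{p-2}$ are $1, -1, 0$. The polynomials $1$, $\delta$, $y$, $xy$ span the polynomials of degree at most one in each of $x$ and $y$. The first three are transformed as follows:
	\[
		1 \mapsto 1 \mapsto 1 \mapsto 1, \qquad \delta \mapsto \tfrac12 \delta \mapsto \delta \mapsto -\delta,
	\]
	\[
		y \ \mapsto \ y = x - \delta \ \mapsto \ x - 2\delta = y - \delta \ \mapsto \ y + \delta = x.
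	\]
	For the last one, we have
	\begin{align*}
		xy = y^2 + y\delta \ &\mapsto \ y^2 + \tfrac12 y \delta = x^2 - \tfrac32 x \delta + \tfrac12 \delta^2 \\
		&\mapsto \ x^2 - 3 x \delta + \tfrac32 \delta^2 = y^2 - y \delta - \tfrac12 \delta^2 \\
		&\mapsto \ y^2 + y \delta = xy.
	\end{align*}
	In each case the result is the original polynomial with $x$ and $y$ interchanged.
\end{proof}

With crossings available, a network can produce any coefficient of the graph polynomial studied by Alon and Tarsi \cite{AT92}. For a bipartite graph, one of these coefficients counts the perfect matchings.

\begin{theorem} \label{thm:permanent from network}
	Let $A$ be an $n \times n$ binary matrix with no zero row or column. One can construct in polynomial time an arc system $\cA$ of length $N = O(n^6)$ with the following property. For every prime $p \ge \max\{5, n+2\}$, one can compute in polynomial time a balanced weighting $a$ such that $Z(\cA,a) = (-1)^{N+n} \per A$ in $\FF_p$.
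\end{theorem}

\begin{proof}
	Let $G$ be the bipartite graph of $A$. It has a set $R$ of $n$ row vertices, a set $C$ of $n$ column vertices, and $m \le n^2$ edges. We build a network in four stages. Only its weights will depend on $p$.

	First, let $L_0$ have one vertex for each edge $g$ of $G$. Let $L_1$ have two consecutive vertices for each $g$, in the same order, with variables $\xi_g$ and $\eta_g$. Join the vertex $g$ to these two vertices with weights $p-1$ and $1$, respectively. By \eqref{eq:copy} with $f(x) = \eta_g - x$, we get
	\[
		F_1 = \prod_g (\eta_g - \xi_g).
	\]
	We say that $\eta_g$ \emph{belongs} to the endpoint of $g$ in $R$, and that $\xi_g$ belongs to its endpoint in $C$.

	Second, reorder the $2m$ variables so that those belonging to the same vertex of $G$ are consecutive. This takes at most $\binom{2m}{2}$ transpositions of neighbors. Each of them is carried out by the three layers of Proposition~\ref{prop:swap}, after which the state again has degree at most one in each variable.

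	Third, add a level with one vertex for each vertex $i$ of $G$, in the order of the groups just formed, and call its variable $x_i$. Copy each variable to the vertex to which it belongs. These edges do not cross, and the new state is
	\[
		\Psi = \prod_{ij} (x_i - x_j),
	\]
	where the product runs over the edges $ij$ of $G$ with $i \in R$ and $j \in C$. Its degree in each variable is at most $n \le p-2$.

	Fourth, put $d_i = 1$ for $i \in R$ and $d_j = \deg_G(j) - 1$ for $j \in C$, so that $|d| = m$. Add a last level with a single vertex, and join each vertex $i \in R \cup C$ to it with weight $p-1-d_i$. By \eqref{eq:extract}, the last state satisfies $F_h(0) = (-1)^m [x^d] \Psi$.

	A term in the expansion of $\Psi$ selects one endpoint of each edge. It contributes to $x^d$ exactly when the edges that select their endpoint in $R$ form a perfect matching, and then its sign is $(-1)^{m-n}$. Hence $F_h(0) = (-1)^n \per A$, and \eqref{eq:final state} gives the stated formula.

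	The total weight leaving a vertex is $p$ for each of the $m$ vertices of $L_0$, is $p-1-d_i$ for the vertex $i$ of $L_{h-1}$, and is $p-1$ on all the levels in between. Since $|d| = m$, the weights add up to $N(p-1)$, and so $a$ is balanced. Finally, there are $O(m^2)$ levels with at most $2m$ vertices each, whence $N = O(n^6)$.
\end{proof}

We can now prove part~(2) of the main theorem.

\begin{theorem} \label{thm:staircase permanents}
	Computing the permanent of a staircase matrix is $\SP$-complete.
\end{theorem}

\begin{proof}
	Let $A$ be an $n \times n$ binary matrix. We may assume that it has no zero row or column. By Theorem~\ref{thm:permanent from network} and Proposition~\ref{prop:permanent equals Z}, for each prime $p \ge \max\{5, n+2\}$ we have $\per A \equiv (-1)^{N+n} \per B(\cA,a) \pmod p$, and $B(\cA,a)$ is a staircase matrix of size $N(p-1)$. As explained in Section~\ref{sec:background}, these residues determine $\per A$ in polynomial time. The result follows from Theorem~\ref{thm:Valiant}.
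\end{proof}

\begin{cor} \label{cor:matchings}
	Counting perfect matchings is $\SP$-complete for bipartite permutation graphs, for convex bipartite graphs, and for interval graphs.
\end{cor}

\begin{proof}
	The bipartite graph of a staircase matrix is a bipartite permutation graph and is convex (see \cite{DJM17}). For the last claim, let $B$ be an $n \times n$ staircase matrix, and take the intersection graph of the $n$ intervals $[\lambda_i, \mu_i]$ and the $n$ one-point intervals $[j,j]$. The latter form an independent set containing half of the vertices. Hence every perfect matching pairs them with the former, and there are exactly $\per B$ perfect matchings.
\end{proof}

The interval graphs in this proof use intervals of different lengths, so the following case is not covered.

\begin{prob}
	Is counting perfect matchings $\SP$-complete for the incomparability graphs of unit interval orders?
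\end{prob}

\section{The Linear Extensions of a Unit Interval Order} \label{sec:linear extensions}

The denominators in Proposition~\ref{prop:generating function} are built from the same forms $\sigma_j$ that appear in Proposition~\ref{prop:permanent equals Z}. It remains to remove the numerators. We do this by choosing multiplicities $b = r + pa$ with two digits in base $p$. The lower digit $r$ absorbs the numerators, and the upper digit $a$ then sees only the denominators.

Call an arc system of length $N$ \emph{full} if it starts at $(0,1)$, ends at $(N-1,N)$, and each of its arcs is obtained from the previous one by adding $1$ to one coordinate. Its $2N-1$ arcs are then the lattice points of a Dyck path. Every arc system is contained in a full one: adjoin $(0,1)$ and $(N-1,N)$, and pass from each arc to the next by raising first $t$ and then $s$.

\begin{lemma} \label{lem:independence}
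	If $\cA$ is full, then $\sigma_1, \dots, \sigma_N, \tau_1, \dots, \tau_{N-1}$ are linearly independent over $\FF_p$.
\end{lemma}

\begin{proof}
	There are as many forms as variables, so it suffices to show that every $z_v$ lies in their span. Each arc $v$ is the last one in the list with second coordinate $t_v$, or the last one with first coordinate $s_v$. By \eqref{eq:in and out}, the span therefore contains the sum of $z_v$ and some variables of earlier arcs. The claim follows by induction along the list.
\end{proof}

\begin{lemma} \label{lem:lower digit}
	Let $\cA$ be full, and let $p \ge N$ be a prime. In time polynomial in $p$ one can compute a vector $r \in \{0, \dots, p-1\}^{\cA}$ with $|r| = Np - 1$ and a nonzero $\kappa \in \FF_p$ such that
	\[
		[z^r] \ \prod_{j=1}^N \sigma_j^{p-1} \prod_{j=1}^{N-1} \tau_j \ = \ \kappa.
	\]
\end{lemma}

\begin{proof}
	For $j \in [N]$, let $v_j$ be the first arc with second coordinate $j$, and let $U$ be the set of the remaining arcs. The arc $v_j$ covers $j$ and no larger index. Hence the coefficients of $z_{v_1}, \dots, z_{v_N}$ in $\sigma_1, \dots, \sigma_N$ form a unitriangular matrix. By elimination over $\FF_p$, we can write each $\tau_j$, for $j \in [N-1]$, as a linear combination of $\sigma_1, \dots, \sigma_N$ plus a linear form $\bar\tau_j$ in the variables $z_u$ with $u \in U$. Lemma~\ref{lem:independence} ensures that $\bar\tau_j \neq 0$.

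	Let $\kappa z^q$ be the lexicographically leading term of $\prod_j \bar\tau_j$. It is the product of the leading terms of the factors, so it is easy to compute, and $|q| = N-1 \le p-1$. Define $r_{v_j} = p-1$ for $j \in [N]$ and $r_u = q_u$ for $u \in U$. Then $|r| = Np-1$.

	The coefficient of $z^r$ in a polynomial depends only on its class modulo the ideal generated by the powers $z_v^p$. This ideal contains each $\sigma_j^p$, so we may replace every $\tau_j$ by $\bar\tau_j$ in the product. The factor $\prod_j \bar\tau_j$ then accounts for the whole degree of $z^r$ in the variables indexed by $U$. Thus the desired coefficient is
	\[
		\kappa \cdot [z_{v_1}^{p-1} \cdots z_{v_N}^{p-1}] \prod_{j=1}^N \sigma_j^{p-1}.
	\]
	Since $z_{v_j}$ can occur only in $\sigma_1, \dots, \sigma_j$, induction on $j$ shows that all $p-1$ factors $\sigma_j$ must contribute $z_{v_j}$. The last coefficient is therefore $1$.
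\end{proof}

The separation of digits in the next proof is the usual way to obtain congruences of Lucas type for the coefficients of a rational function (compare \cite{hF67}).

\begin{proof}[Proof of Theorem~\ref{thm:congruences}]
	Adding arcs of weight zero does not change $Z(\cA,a)$, so we may assume that $\cA$ is full. Take $r$ and $\kappa$ from Lemma~\ref{lem:lower digit}, and set
	\[
		b = r + pa, \qquad P = P(\cA,b), \qquad D = b!, \qquad B = B(\cA,a).
	\]
	By Lemma~\ref{lem:arc systems give UIOs}, $P$ is a unit interval order. It has $Np - 1 + pN(p-1) = Np^2 - 1$ elements.

	Work with power series over $\FF_p$, and put
	\[
		\Gamma(z) = \prod_{j=1}^N \frac{1}{1 - \sigma_j}, \qquad H(z) = \prod_{j=1}^N (1 - \sigma_j)^{p-1} \prod_{j=1}^{N-1} (1 - \tau_j).
	\]
	Write $\Gamma(z^p)$ for the result of replacing each $z_v$ by $z_v^p$. Since $\Gamma(z)^p = \Gamma(z^p)$, Proposition~\ref{prop:generating function} gives
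	\[
		\frac{e(P)}{D} \ = \ [z^{r+pa}] \, H(z) \Gamma(z^p) \ = \ \sum_k \, [z^{r+pk}] H \cdot [z^{a-k}] \Gamma.
	\]
	Here $k$ runs over vectors of nonnegative integers, because all entries of $r$ are less than $p$. The polynomial $H$ has degree $Np-1 = |r|$, so only $k = 0$ contributes. Moreover, only the part of $H$ of top degree matters, and Lemma~\ref{lem:lower digit} yields $[z^r]H = (-1)^{N-1} \kappa$.

	Next, $\Gamma(z) = \Gamma(z^p) \prod_j (1 - \sigma_j)^{p-1}$. All entries of $a$ are less than $p$ and $|a| = N(p-1)$, so
	\[
		[z^a] \Gamma \ = \ [z^a] \prod_{j=1}^N (1 - \sigma_j)^{p-1} \ = \ [z^a] \prod_{j=1}^N \sigma_j^{p-1}.
	\]
	By Proposition~\ref{prop:permanent equals Z}, the theorem holds with $\gamma = (-1)^{N-1} \kappa^{-1} a!$, which is nonzero in $\FF_p$.
\end{proof}

\begin{example}
	In Example~\ref{ex:main example}, call the variables $z_{01}$, $z_{02}$, and $z_{12}$. Then $\sigma_1 = z_{01} + z_{02}$, $\sigma_2 = z_{02} + z_{12}$, and $\tau_1 = z_{02} = \sigma_2 - z_{12}$. Hence $\bar\tau_1 = -z_{12}$, $\kappa = -1$, and $r = (2,2,1)$. This gives $b = (2,2,1) + 3 \, (1,2,1) = (5,8,4)$ and $\gamma = 2$.
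\end{example}

Part~(1) of the main theorem now follows.

\begin{theorem} \label{thm:linear extensions}
	Counting linear extensions is $\SP$-complete for unit interval orders, and hence for interval orders.
\end{theorem}

\begin{proof}
	Let $A$ be an $n \times n$ binary matrix with no zero row or column, and let $\cA$ be the arc system of Theorem~\ref{thm:permanent from network}. Its length $N$ does not depend on the prime. For each prime $p \ge \max\{5, n+2, N\}$, Theorem~\ref{thm:congruences} produces a unit interval order $P$ with $Np^2-1$ elements such that
	\[
		\per A = (-1)^{N+n} \gamma \cdot \frac{e(P)}{D} \quad \text{in } \FF_p.
	\]
	Given the integer $e(P)$, we divide it exactly by $D$ and then reduce modulo $p$. Doing so for $n^2$ primes recovers $\per A$ in polynomial time, and Theorem~\ref{thm:Valiant} completes the proof.
\end{proof}

\section{Lower Intervals in the Bruhat Order} \label{sec:Bruhat}

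The placements on a staircase matrix need not form a Bruhat interval. For example, those on the $3 \times 3$ tridiagonal matrix are $123$, $213$, and $132$. Sj\"ostrand \cite{jS07} characterized the lower intervals that do arise in this way. We show that after inflating the matrix, the number of placements can always be read from a lower interval modulo a prime.

Let $T$ be an $n \times n$ matrix of nonnegative integers whose rows and columns all have sum $q$. For $i,j \in [n]$, define its \emph{deficiency} by
\[
	d_T(i,j) = q \min\{i,j\} - \sum_{i' \le i, \ j' \le j} T_{i',j'}.
\]
If $i \le j$, then this is the sum of the entries $T_{i',j'}$ with $i' \le i$ and $j' > j$. If $i \ge j$, then it is the sum of the entries with $i' > i$ and $j' \le j$. The deficiency is additive in $T$. We identify a permutation $\pi$ with the matrix having ones in the positions $(i,\pi(i))$. Then $0 \le d_\pi \le n$, and $d_\pi$ vanishes everywhere only for the identity $I$.

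Divide $[nq]$ into $n$ consecutive blocks of size $q$. The \emph{table} of $u \in S_{nq}$ is the matrix $T(u)$ whose $(i,j)$ entry counts the elements of block $i$ that $u$ sends to block $j$. Every matrix $M$ with row and column sums $q$ is the table of a permutation $w_M$, constructed as follows. Assign the positions of block $i$, from left to right, to the blocks $n, n-1, \dots, 1$, with $M_{i,j}$ of them going to block $j$. Then fill the positions assigned to block $j$ with the values of that block in decreasing order. Both $w_M$ and $w_M^{-1}$ are decreasing on every block. The next lemma is standard, and we include its short proof.

\begin{lemma} \label{lem:tables}
	For $u \in S_{nq}$, one has $u \le w_M$ if and only if $d_{T(u)} \le d_M$ everywhere.
\end{lemma}

\begin{proof}
	Put $w = w_M$. The inequality $d_{T(u)} \le d_M$ says that $\rho_u(\alpha,\beta) \ge \rho_w(\alpha,\beta)$ whenever $\alpha$ and $\beta$ are multiples of $q$. By Theorem~\ref{thm:Bruhat criterion}, we only need to extend this to all $\alpha$ and $\beta$. Let $\alpha_0 \le \alpha \le \alpha_1$, where $\alpha_0$ and $\alpha_1$ are consecutive multiples of $q$. Every permutation $u$ satisfies
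	\[
		\rho_u(\alpha,\beta) \ge \max\{\rho_u(\alpha_0,\beta), \ \rho_u(\alpha_1,\beta) - (\alpha_1 - \alpha)\}.
	\]
	Equality holds for $w$, because within a block of positions its values not exceeding $\beta$ come last. So, for fixed $\beta$, the inequality $\rho_u \ge \rho_w$ extends from the multiples of $q$ to all $\alpha$. The same argument applied to the inverses then extends it to all $\beta$.
\end{proof}

For the rest of this section, $B$ is an $n \times n$ staircase matrix with row intervals $[\lambda_i,\mu_i]$ and with $\per B > 0$. If a placement $\pi$ has $\pi(i) > \pi(i')$ for some $i < i'$, then
\[
	\lambda_i \le \lambda_{i'} \le \pi(i') < \pi(i) \le \mu_i \le \mu_{i'},
\]
so exchanging these two values gives another placement. Hence the identity is a placement, that is, $\lambda_i \le i \le \mu_i$ for all $i$.

A bipartite matching algorithm finds in polynomial time placements $\pi_1, \dots, \pi_s$, with $s \le n^2$, such that every position used by some placement is used by one of them. Let $p > n^4$ be a prime, put $q = p+1$, and define
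\[
	M = n(\pi_1 + \dots + \pi_s) + (q - ns) I.
\]
This matrix has nonnegative entries and row and column sums $q$. Its deficiency satisfies
\begin{equation} \label{eq:small deficiency}
	d_M = n(d_{\pi_1} + \dots + d_{\pi_s}) \le n^4 < p.
\end{equation}

\begin{lemma} \label{lem:placements by deficiency}
	A permutation $\pi \in S_n$ is a placement on $B$ if and only if $d_\pi \le d_M$ everywhere.
\end{lemma}

\begin{proof}
	Suppose that $\pi$ is a placement and that $d_\pi(i,j) > 0$. Then $\pi$ uses a position in the rectangle whose entries add up to $d_\pi(i,j)$. Some $\pi_k$ uses the same position, and so $d_M(i,j) \ge n \ge d_\pi(i,j)$.

	Now suppose that $\pi$ is not a placement. If $\pi(i) > \mu_i$ for some $i$, then $d_\pi(i,\mu_i) > 0$. Every placement sends $[i]$ into $[\mu_i]$, so $d_M(i,\mu_i) = 0$. Similarly, if $\pi(i) < \lambda_i$ for some $i$, then $d_\pi(i-1, \lambda_i - 1) > 0$ while $d_M(i-1, \lambda_i - 1) = 0$.
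\end{proof}

\begin{prop} \label{prop:Bruhat congruence}
	The number of permutations $u \le w_M$ is divisible by $(q!)^n$, and the quotient is congruent to $\per B$ modulo $p$.
\end{prop}

\begin{proof}
	Exactly $(q!)^{2n} / \prod_{i,j} T_{i,j}!$ permutations have a given table $T$. By Lemma~\ref{lem:tables}, the quotient in question is the integer
	\begin{equation} \label{eq:sum over tables}
		\sum_{T \, : \, d_T \le d_M} \ \prod_{j=1}^n \binom{p+1}{T_{1,j}, \dots, T_{n,j}},
	\end{equation}
	where $T$ has row and column sums $p+1$. Over $\FF_p$ we have
	\[
		(x_1 + \dots + x_n)^{p+1} = (x_1^p + \dots + x_n^p)(x_1 + \dots + x_n).
	\]
	Hence a summand of \eqref{eq:sum over tables} is congruent to $1$ if $T = pT_1 + T_0$ for binary matrices $T_1$ and $T_0$ with exactly one nonzero entry in each column, and it is congruent to $0$ otherwise.

	Consider such a matrix $T$. Its row sums are $p+1$, so no row of $T_1$ contains two ones. Thus $T_1$ is a permutation matrix, and then so is $T_0$. Since $d_T = p \, d_{T_1} + d_{T_0}$, it follows from \eqref{eq:small deficiency} that $d_T \le d_M$ holds exactly when $T_1 = I$ and $d_{T_0} \le d_M$. By Lemma~\ref{lem:placements by deficiency}, there are $\per B$ such matrices $T$.\end{proof}

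This gives part~(3) of the main theorem.

\begin{theorem} \label{thm:Bruhat}
	Computing the size of a lower interval in the strong Bruhat order of the symmetric group is $\SP$-complete.
\end{theorem}

\begin{proof}
	Given an $n \times n$ staircase matrix $B$, first test whether $\per B = 0$ by a matching algorithm. If not, apply Proposition~\ref{prop:Bruhat congruence} with the first $n^2$ primes exceeding $n^4$. This recovers $\per B$ from the sizes of $n^2$ lower intervals in symmetric groups of polynomial rank. The result follows from Theorem~\ref{thm:staircase permanents}.
\end{proof}

The Schubert variety $X_w$ in the complex flag variety is a disjoint union of affine cells, one for each $u \le w$. So Theorem~\ref{thm:Bruhat} has the following geometric form.

\begin{cor}
	Computing the Euler characteristic of $X_w$ from $w$ is $\SP$-complete.
\end{cor}

\end{document}
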